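\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\Refine}{\textsc{Refine}}

\title{Happy Portalgons in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{portalgon} describes a polyhedral surface by a set of planar polygons and a pairing of their sides. A shortest path may visit one of these polygons arbitrarily often. If the portalgon is an intrinsic Delaunay triangulation, however, it is \emph{happy}: the number of visits is bounded by a constant.

We compute an intrinsic Delaunay triangulation of any portalgon with $n$ triangles and aspect ratio $r$ in $O(n\log r+n\log^2 n)$ time. The surface may have boundary and need not be orientable. The best previous bound, for closed orientable surfaces, was $O(n^3\log^2 n\log^4 r)$. We also prove a lower bound of $\Omega(n\log r)$, so the algorithm is optimal up to the additive term $n\log^2 n$.
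\end{abstract}

\section{Introduction}

A \emph{portalgon} consists of simple polygons, called \emph{fragments}, some of whose sides are glued in pairs. Many portalgons represent the same surface, and they are not equally suitable for computation. L\"offler, Ophelders, Silveira, and Staals~\cite{loss} measure the difference by the \emph{happiness} $h$, the largest number of visits of a shortest path to one fragment. The cost of their shortest path algorithm grows with $h$. They prove that the intrinsic Delaunay triangulation has $h=O(1)$, and ask how such a representation can be found efficiently.

We determine the complexity of computing this triangulation almost exactly. Suppose that the input has $n$ triangles, and let its \emph{aspect ratio} $r$ be the length of its longest edge divided by the smallest altitude of any of its triangles. Our results are the following.
\begin{itemize}
\item An intrinsic Delaunay triangulation, and hence an equivalent $O(1)$-happy portalgon with the same vertices, can be computed deterministically in $O(n\log r+n\log^2 n)$ time. There is no restriction on the topology of the surface (Theorem~\ref{thm:main}).
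\item Consequently, a shortest path map of complexity $O(n^2)$ can be computed in $O(n\log r+\lambda_4(n^2)\log^2 n)$ time, whatever the happiness of the input (Corollary~\ref{cor:spm}). Here $\lambda_4(k)$ is the nearly linear maximum length of a Davenport--Schinzel sequence of order four on $k$ symbols.
\item Computing an intrinsic Delaunay triangulation requires $\Omega(n\log r)$ time in the algebraic computation tree model (Theorem~\ref{thm:lower}).
\end{itemize}

\subsection{Comparison to related work}

Edge flips always lead to an intrinsic Delaunay triangulation~\cite{bs,iltc}, but their number is not polynomial in $n$ and $\log r$. L\"offler et al.~\cite{loss} compute a happy portalgon in $O(n+\log h)$ time if the adjacency graph of the fragments has at most one cycle. Dubois~\cite{dubois} gave the first algorithm polynomial in $n$ and $\log r$ for closed orientable surfaces. It first spends $O(n\log^2 n\log^2 r)$ time to obtain a portalgon with $O(n\log r)$ triangles and happiness $O(n\log n\log^2 r)$. It then obtains the Delaunay tessellation from a Voronoi diagram, in $O(n^3\log^2 n\log^4 r)$ time in total. Dubois also shows that, for two triangles, $O((\log r)^c)$ time is impossible when $c<1$.

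Gao, Kisfaludi-Bak, and Lid\'on~\cite{gkl} use a preprocessing step with the same size and happiness guarantees, also for non-orientable surfaces and surfaces with boundary. They follow it by an $O(n^{111}h^{29})$-time algorithm for the geodesic diameter, for a total of $O(n^{140}\log^{29}n\log^{169}r)$. With Theorem~\ref{thm:main} as the first step, the total becomes $O(n^{111}+n\log r)$.

Our algorithm has two phases. The first (Sections~\ref{sec:tubes} and~\ref{sec:mesh}) builds a Delaunay triangulation with $O(n\log(nr))$ extra vertices. From Dubois we take the plan of working in rounds that shorten edges, remove superfluous vertices, and merge flat annuli. Our way of isolating the middle of an annulus follows~\cite[Section~5]{loss}. The main difference is that we remesh patches of constant size by Chew's Delaunay refinement~\cite{chew}, and permanently set aside the parts that have become well shaped. Each round then has only $O(n)$ triangles to work on, and the result is a linear number of flips away from being Delaunay. We also postpone the untwisting of annuli until enough rounds have passed to pay for it.

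The second phase (Section~\ref{sec:delete}) removes the extra vertices by gradually changing their weights. In Euclidean space this idea is used by Devillers~\cite{devillers} to delete one vertex, and by Miller and Sheehy~\cite{ms} to delete the extra vertices of a mesh. On a surface a vertex can be its own neighbor, a case not covered by the correctness proof for vertex removal in~\cite{gsc}. We show that a linear number of flips still suffices.

Two questions remain open. We do not know whether the term $n\log^2 n$ can be reduced. Also, like that of~\cite{dubois}, our bound involves $r$ rather than $h$, so it does not subsume the $O(n+\log h)$ bound for a single cycle.

\section{Definitions and observations}\label{sec:defs}

\subparagraph{Portalgons.}
The input consists of $n$ Euclidean triangles, with some disjoint pairs of equally long directed sides glued. We assume that the resulting surface $\Sigma$ is connected. Two portalgons are \emph{equivalent} if their surfaces are isometric. We write $L$ for the longest edge length and $\mu$ for the smallest altitude, so $r=L/\mu$. An interior point is \emph{flat} if the total angle around it is $2\pi$, and a \emph{cone point} otherwise. A surface is \emph{closed} if it has no boundary. The Euler characteristic and the Euler genus of $\Sigma$ are $O(n)$ in absolute value.

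We use a real RAM with arithmetic, square roots, and comparisons, but without rounding or trigonometric functions. In upper bounds, $\log x$ stands for $\log_2(2+x)$.

\subparagraph{Segments.}
A \emph{segment} is a locally straight path of positive length whose relative interior avoids the cone points and the corners of the boundary. A \emph{loop} is a segment whose endpoints coincide. Triangulations may have loops and multiple edges. A segment that leaves an input vertex travels a distance of at least $\mu$ before it reaches the opposite side of its first triangle. In particular, input vertices are at least $\mu$ apart. Unfolding the triangles along a closed curve gives an isometry of the plane, the \emph{holonomy} of the curve.

A flat vertex without a loop edge can be \emph{erased}: its triangles form a star-shaped polygon, which we retriangulate. Each new edge is at most twice as long as the longest removed edge.

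\subparagraph{Intrinsic Delaunay triangulations.}
An interior edge is \emph{Delaunay} if the two angles opposite to it sum to at most $\pi$, and \emph{strictly} Delaunay if the sum is smaller. A triangulation is Delaunay if all its interior edges are. We use the following standard facts.
\begin{itemize}
\item[(D1)] An edge that is not Delaunay can be flipped, and every sequence of such flips is finite~\cite{bs,iltc}.
\item[(D2)] Such flips neither decrease the smallest angle nor increase the largest circumradius, and an edge that they remove never returns.
\item[(D3)] In a Delaunay triangulation, unfold a segment from a point of a triangle to a vertex. Then that vertex does not lie in the open circumdisk of the triangle.
\item[(D4)] On a closed surface, the Delaunay triangulations with a given vertex set are the triangulations of one unique tessellation~\cite{bs}. A segment between vertices is an edge of this tessellation if and only if it is a chord of an immersed closed disk that meets the vertex set only at the two ends of the chord. Equivalently, it is a strictly Delaunay edge of some Delaunay triangulation.
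\end{itemize}
The first two claims of (D2) concern a single planar quadrilateral. For the rest of (D2) and for (D3), define $g_T(x)=R^2-|x-y|^2$ on each triangle of a triangulation $T$, where $y$ is the circumcenter and $R$ the circumradius. In any unfolding $g_T(x)+|x|^2$ is piecewise linear, and it is convex across an edge exactly if that edge is Delaunay. Convexity along the segment gives (D3). A flip lowers $g_T$, strictly so inside the removed edge. Since the values of $g_T$ on an edge depend only on that edge, the edge cannot return.

\subparagraph{Happiness.}
A portalgon is \emph{$h$-happy} if every shortest path meets every fragment in at most $h$ connected components. We need happiness only through the following results.

\begin{theorem}[L\"offler et al.~\cite{loss}]\label{thm:loss}
Every intrinsic Delaunay triangulation is $O(1)$-happy. In an $h$-happy portalgon of $n$ triangles, the shortest path map of a point has complexity $k=O(n^2h)$ and can be computed in $O(\lambda_4(k)\log^2k)$ time.
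\end{theorem}

\subparagraph{Nonpositive curvature.}
If no cone point has angle less than $2\pi$, then the universal cover is a CAT(0) space~\cite{bh}. There, local geodesics are unique shortest paths, and the distance between two points that move along geodesics at constant speed is convex. Hence no loop on the surface is contractible, and no two segments with the same endpoints are homotopic. The covering group is torsion-free.

\begin{observation}\label{obs:systole}
On such a surface, every closed curve shorter than $\mu/9$ is contractible.
\end{observation}
\begin{proof}
Otherwise a covering transformation $M\ne\mathrm{id}$ moves a point $x$ by less than $\mu/9$. The barycentric coordinate $\beta_v$ of a vertex $v$ of the cover is a $(1/\mu)$-Lipschitz function. Choose $v$ with $\beta_v(x)\ge1/3$. Then $\beta_{M^{-i}v}(x)=\beta_v(M^ix)>0$ for $i=0,1,2,3$. These four vertices are distinct, but $x$ has at most three positive coordinates.
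\end{proof}

\subparagraph{Regular triangles.}
A triangle is \emph{$\rho$-regular} if its sides have length at least $\rho$ and its circumradius is at most $\rho$. Its sides are then at most $2\rho$, its angles at least $\pi/6$, and its altitudes at least $\rho/2$. Each of its points is within distance $\rho$ of a corner.

\begin{observation}\label{obs:regular}
A segment between vertices that runs only through $\rho$-regular triangles has length at least $\rho$.
\end{observation}
\begin{proof}
If it is shorter, then neither half reaches the opposite side of the triangle in which that half leaves its vertex. So the segment joins two corners of one triangle, a contradiction.
\end{proof}

\section{Tubes}\label{sec:tubes}

A long narrow cylinder cannot be covered by few well-shaped triangles, so we need a second kind of cell. Following~\cite{dubois}, a \emph{tube} is an annulus without cone points whose two boundary components, its \emph{ends}, are loops.

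Consider a cone of angle $\theta\in(0,\pi)$ and a point $p$ at distance $|p|>0$ from its apex. Cutting along the ray through $p$ gives a wedge. The segment between the two copies of $p$ is a loop $\ell(p)$ of length $2|p|\sin(\theta/2)$. We regard a right cylinder as the case $\theta=0$, where $\ell(p)$ is the closed geodesic through $p$.

\begin{lemma}\label{lem:model}
Every tube is the region between two loops $\ell(p)$ and $\ell(q)$ on a cone or cylinder.
\end{lemma}
\begin{proof}
By Gauss--Bonnet, the interior angles at the two boundary vertices are $\pi-\theta$ and $\pi+\theta$ for some $\theta\in[0,\pi)$. If $\theta=0$, both ends are closed geodesics and the tube is a right cylinder. Otherwise take an isosceles triangle with apex angle $\theta$, glue its legs together, and attach its base to the end with angle $\pi+\theta$. We get a disk with one cone point $o$ and a convex boundary with one corner $p$. Cutting along a shortest path from $p$ to $o$ leaves a flat disk with three corners and two equal sides. This is an isosceles triangle with apex angle $\theta$.
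\end{proof}

Let $\ell(p)$ be the longer end, and let $w$ be its length. The \emph{height} of the tube is $|p|-|q|$, or the distance between the ends if $\theta=0$. A \emph{twist} is a real number $\tau$ such that turning $p$ by $\tau$ full revolutions about the cone or cylinder brings it onto the ray through $q$. The geometry depends only on $\tau$ modulo $1$. We store $\theta$, the lengths of the ends, the height, and the angle $\tau\theta$ (the offset $\tau w$ if $\theta=0$). An angle is stored as a unit vector and a winding number, so angles can be added and compared in constant time.

\begin{observation}\label{obs:tubeops}
The following operations take constant time.
\begin{itemize}
\item[(a)] Given a tube cut open along a segment of length $x$ between its two vertices, compute its description, with $|\tau|\le\pi x/w$ and $|\tau|\theta\le\pi$.
\item[(b)] Merge two tubes that share one end, whose vertex is flat. Their twists add, up to sign, and the shorter end of the result is no longer than any end of either part.
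\end{itemize}
\end{observation}
\begin{proof}
Both claims are immediate for cylinders. On a cone, the segment subtends an angle $\varphi<\pi$ at the apex, and we take $|\tau|=\varphi/\theta$. Now $x\ge|p|\varphi/\pi$ and $w\le|p|\theta$ give (a). In (b), the angles at the shared vertex sum to $2\pi$, so the tubes are consecutive parts of the same cone.
\end{proof}

\begin{lemma}\label{lem:untwist}
In $O(\log|\tau|)$ time we can \emph{untwist} a tube, that is, divide it into two triangles whose two interior edges are Delaunay. The length of each of these edges is at least the height and at most the height plus $w$.
\end{lemma}
\begin{proof}
Reduce $\tau$ to $[0,1)$ by repeated doubling and subtraction. Cut along the ray through $p$, so that $q$ lies in an isosceles triangle $op^-p^+$. Let $M$ be the rotation about $o$ with $Mp^-=p^+$. The triangles $(q,p^-,p^+)$ and $(q,p^+,Mq)$ make up the tube, and the length bounds follow from the triangle inequality. Since $|q|<|p|$, the circle through $q,p^-,p^+$ is centered on the ray from $o$ that bisects the wedge. The point $q$ is at least as close in angle to this ray as $Mq$ and $M^{-1}q$ are. So neither of these lies inside the circle, and both edges are Delaunay. For a cylinder, use a translation $M$.
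\end{proof}

We can also mesh the neighborhood of one end without reducing the twist.

\begin{lemma}\label{lem:collar}
For every $K\ge1$ there are $\alpha,\theta_0>0$ with the following property. Suppose that a tube has $\theta\le\theta_0$, height at least $30K\rho$, and an end of length $x\in(3\rho,6K\rho]$. In constant time we can cut off a triangulated \emph{collar} at this end such that:
\begin{itemize}
\item the end is divided into $\lceil x/(1.6\rho)\rceil$ equal edges;
\item the collar consists of $13$ annular rows, each with vertices only on its two boundaries;
\item the triangles of the first $12$ rows are $\rho$-regular, and those of the last row have angles at least $\alpha$;
\item what remains is a tube with the same $\theta$ and $\tau$, whose height has dropped by less than $15\rho$ and whose new end has length at most $7K\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Starting at the vertex of the end, take $13$ steps of length $1.1\rho$ along its ray into the tube, and draw the loop through each point reached. For small $\theta$, the bound on the height keeps these loops away from the other end. Divide the end and all new loops but the last into $j=\lceil x/(1.6\rho)\rceil$ equal parts. If $\theta=0$, the first $12$ rows consist of rectangles with sides $1.1\rho$ and $x/j\in[1.06\rho,1.6\rho]$. Diagonals split them into triangles of circumradius below $0.98\rho$. Triangulate the last row, a $1.1\rho$ by $x$ rectangle, by edges between its two loops. Its angles are bounded below in terms of $K$. For $\theta>0$ all corners move by $O(\theta K\rho)$ in the unfolding, so the claims persist if $\theta_0$ is small.
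\end{proof}

\section{Delaunay triangulations with extra vertices}\label{sec:mesh}

In this section $\Sigma$ is closed, it has at least one cone point, and all cone angles lie in $(2\pi,3\pi)$. Section~\ref{sec:general} reduces the general problem to this case.

\subsection{Two subroutines}

The first subroutine is a version of Chew's refinement~\cite{chew}. Let $X$ be a triangulated surface whose boundary edges have length at most $6\rho$. The procedure $\Refine(X,\rho)$ first flips $X$ to a Delaunay triangulation. Then, as long as some triangle of circumradius greater than $\rho$ contains its circumcenter, and that center is not on $\partial X$, it inserts the center and flips again. We call $X$ \emph{tame} if it contains no loop and any two of its points are joined by at most two segments.

\begin{lemma}\label{lem:refine}
$\Refine(X,\rho)$ terminates, and has the following properties.
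\begin{itemize}
\item[(a)] Every segment from a new vertex to a different vertex is longer than $\rho$.
\item[(b)] Every final triangle of circumradius greater than $\rho$ can be assigned to a boundary edge $e$ that is at least as long as its sides. The triangle on $e$ has circumradius greater than $\rho$ and an angle of at least $\pi/2$ opposite $e$. At most $35$ triangles with all sides at least $\rho$ are assigned to each $e$.
\item[(c)] If $X$ is tame and has $O(1)$ triangles, with sides $O(\rho)$, the running time is $O(1)$.
\end{itemize}
In particular, all final edges have length at most $\max(2\rho,x)$, where $x$ is the length of the longest boundary edge.
\end{lemma}
\begin{proof}
Claim (a) follows from (D3). Thus an initial triangle of diameter $d$ receives $O(1+d^2/\rho^2)$ new vertices, which proves termination. In case (c) there are only $O(1)$ possible edges, so (D2) bounds the number of flips.

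Consider a final triangle of circumradius greater than $\rho$. It is obtuse, or it is a right triangle with its hypotenuse on $\partial X$. Let $\varphi$ be its largest angle. If its longest side is interior, the opposite angle in the neighboring triangle is at most $\pi-\varphi<\pi/2$. By the law of sines, the neighbor has at least the same circumradius. So it is not acute either, and it has a strictly longer side. Repeating this step leads to a boundary edge $e$.

The triangles assigned to $e$ form a tree, in which each child is attached by its longest side to a shorter side of its parent. In each of them the sides satisfy $x^2+y^2\le z^2$, where $z$ is the longest. By induction, a subtree attached along a side of length $z$ has at most $\max(0,z^2/\rho^2-1)$ triangles with all sides at least $\rho$. For $z\le6\rho$ this is at most $35$.
\end{proof}

The second subroutine partitions a graph, using the star contractions of Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{chw}.

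\begin{lemma}\label{lem:partition}
For every $\eps>0$ there is a $K$ with the following property. A multigraph with $m$ nodes, maximum degree $3$, and Euler genus $g$ can be partitioned in $O(m)$ time into connected parts of at most $K$ nodes, with at most $\eps m+Kg$ links between different parts.
\end{lemma}
\begin{proof}
Start with singletons. Suppose the parts have size at most $k$ and there are $W$ links between them. Form the simple graph on the parts, weighted by numbers of links. Repeatedly remove a node of degree at most $6$, and select its heaviest remaining link, if any. By Euler's formula at most $6g$ nodes survive, and the weight among them is at most $18kg$. The selected links form a rooted forest of weight at least $(W-18kg)/6$. Its even levels, or its odd levels, form disjoint stars with at least half that weight. Merge each star. The parts now have size at most $k(3k+1)$, and at most $\frac{11}{12}W+2kg$ links remain. Repeat this $O(\log(1/\eps))$ times.
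\end{proof}

\subsection{One round of the algorithm}

The constants $C_1,C_2,C_3$ below are absolute. We set $\eps=1/(2C_1C_2C_3)$, take $K$ from Lemma~\ref{lem:partition}, take $\alpha\le1/32$ and $\theta_0$ from Lemma~\ref{lem:collar}, and finally choose a large constant $H$. The $O$-notation may hide all of these.

We maintain a \emph{scale} $\rho$ and an edge-to-edge decomposition of $\Sigma$ into \emph{cells}, which are triangles and tubes. Each triangle is labeled \emph{good}, \emph{bad}, or \emph{frozen}. Each end of a tube is labeled \emph{open} or \emph{closed}. A tube is frozen if both ends are closed, and cells that are not frozen are \emph{live}. The \emph{depth} of a vertex is the smallest number of edges on a path from it to a vertex of a bad triangle or of an open end. (A tube has no edges other than its ends.) Between rounds the following invariants hold.
\begin{itemize}
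\item[(I1)] Open ends and sides of bad triangles have length at most $6\rho$.
\item[(I2)] Good triangles are $\rho$-regular.
\item[(I3)] Frozen triangles have angles at least $\alpha$, and their vertices have depth at least $20$. Every closed end is a side of a frozen triangle.
\end{itemize}
Initially $\rho=L$ and all input triangles are bad. Let $B$ be the number of bad triangles plus the number of open ends. While $B>0$ we perform a round, which has four steps and halves $\rho$.

A vertex has total angle less than $3\pi$, so it has at most $18$ corners in good triangles. Therefore at most $C_1B$ triangles have a vertex of depth at most $9$.

\subparagraph{Step 1: remesh patches.}
Let $Z$ be the set of triangles with a vertex of depth at most $6$. Apply Lemma~\ref{lem:partition} to its dual graph. The triangles of one part, glued along the edges they share, form a \emph{patch}. A \emph{seam} is an edge between two different patches, or an open end. Any other boundary edge of a patch is \emph{outer}, and both its endpoints have depth $7$.

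The round is \emph{late} if $200(|Z|+1)\rho<\mu$. A patch is \emph{easy} if the round is late, or if all cycles of its dual graph have trivial holonomy. In each easy patch $X$, erase the flat interior vertices of depth at most $1$ and run $\Refine(X,\rho)$. Label the resulting triangles good if they are $\rho$-regular, and bad otherwise.

\begin{lemma}\label{lem:easy}
Easy patches are tame, so each takes constant time. In a late round there are no open ends, and each component of the union of $Z$ lifts homeomorphically to the universal cover, which is a plane.
\end{lemma}
\begin{proof}
In a late round, an open end would be a contractible loop by Observation~\ref{obs:systole}, which is impossible. Every simple edge cycle in $Z$ has length at most $18|Z|\rho<\mu/9$, so it is contractible. Hence the components lift. In the cover, segments are unique and there are no loops.

If the holonomy of $X$ is trivial, then $X$ has no interior cone point and has a consistent unfolding to the plane. The endpoints of a segment determine its unfolded vector. This excludes loops. Since all total angles are below $3\pi$, at most two segments with a given vector leave any point.
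\end{proof}

\begin{lemma}\label{lem:patch}
Let $S$ be the number of seams. After Step~1 the easy patches contain at most $C_2S+O(n)$ bad triangles, and at most $C_2S$ in a late round. Their sides have length at most $6\rho$.
\end{lemma}
\begin{proof}
The length bound comes from Lemma~\ref{lem:refine}. In this proof, depth refers to the start of the round, and we extend it linearly over the old triangles of a patch $X$. It vanishes on bad triangles and is $(2/\rho)$-Lipschitz on good ones. An old triangle whose vertices all have depth at least $2$ is regular and keeps its vertices. By Lemma~\ref{lem:refine}(a) it receives no new vertex. So new vertices have depth at most $2$.

We first count the final edges shorter than $\rho$. Both endpoints of such an edge are old vertices. If one had depth at least $2$, the edge would stay at positive depth, contradicting Observation~\ref{obs:regular}. So both have depth at most $1$. As they were not erased, each is an interior cone point of $X$ or belongs to the set $U$ of endpoints of seams, where $|U|\le2S$.

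If the round is not late, the first case does not occur. The short edges of all easy patches then form an embedded graph on $U$ without contractible loops or homotopic edges. By Euler's formula it has at most $3|U|+O(n)$ edges. In a late round the short edges form a simple planar graph, by Lemma~\ref{lem:easy}. Cone points are at least $\mu>2\rho$ apart, so each short edge meets $U$, and each vertex of $U$ has at most one cone point as a neighbor. Thus there are at most $6|U|$ short edges.

Every other bad triangle has all sides at least $\rho$ and circumradius greater than $\rho$. By Lemma~\ref{lem:refine}(b), at most $70S$ of these are assigned to seams. We show that none is assigned to an outer edge $ab$. Otherwise the final triangle $abc$ has circumradius greater than $\rho$ and an angle of at least $\pi/2$ at $c$. It lies within distance $|ab|\le2\rho$ of $a$, so all its points have depth at least $3$. Hence $c$ is an old vertex, and $abc$ lies in the surface $X'$ formed by the old good triangles of $X$. By (D1) and (D2), $X'$ has a Delaunay triangulation on its old vertices with all circumradii at most $\rho$. Let $abc'$ be its triangle on $ab$. By the law of sines, the angle at $c$ is larger than the angle at $c'$. So $c$ lies inside the circumcircle of $abc'$, contradicting (D3).
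\end{proof}

\subparagraph{Step 2: replace annuli.}
In each patch that is not easy, choose a simple cycle of the dual graph with nontrivial holonomy, and draw it as a simple closed curve through the triangles. In each live tube, draw a curve that separates its ends. These curves are disjoint, and none bounds a disk without cone points. Cut $\Sigma$ along them, and call a component a \emph{gap} if it is an annulus without cone points. The curves fall into maximal \emph{chains} $\gamma_1,\dots,\gamma_m$ in which consecutive curves bound a gap.

\begin{observation}\label{obs:chains}
There are $O(n)$ chains.
\end{observation}
\begin{proof}
Since $\Sigma$ is connected and has a cone point, every chain is adjacent to a component that is not a gap. Remove the cone points. The components now have nonpositive Euler characteristics, whose sum is $-O(n)$. A component of characteristic $\chi<0$ has at most $3|\chi|$ boundary circles. A component of characteristic $0$ that is not a gap is a punctured disk or a M\"obius strip, and there are $O(n)$ of those.
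\end{proof}

For each chain with $m\ge5$, take the annulus between $\gamma_2$ and $\gamma_{m-1}$ and round it to whole cells, as follows. If a bounding curve runs through triangles, add the remaining parts of these triangles, gluing them only along the edges that the curve crosses. If it lies in a tube, move it to an open end of that tube. The result is an annulus $Y$ without cone points in its interior. Each boundary component of $Y$ has at most $K$ edges and length at most $\Lambda=6K\rho$, and its vertices had depth at most $7$ at the start of the round. The annulus contains the patches and tubes of $\gamma_3,\dots,\gamma_{m-2}$, and possibly frozen cells. Annuli of different chains share no cell. Let $|Y|$ be the number of cells of $Y$.

\begin{lemma}\label{lem:annulus}
In $O(|Y|)$ time we can replace the cells of $Y$, without changing its boundary edges, by at most three tubes with ends of length at most $\Lambda$, and $O(1)$ triangles with sides of length at most $8\Lambda$. Whenever this uses Observation~\ref{obs:tubeops}(a), the segment has length $O(2^{|Y|}\rho)$.
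\end{lemma}
\begin{proof}
For $x\in Y$, let $\delta(x)$ be the length of a shortest closed path through $x$ that goes once around $Y$. This function is convex along geodesics, so it attains its maximum on the boundary. Hence $\delta\le\Lambda$. It follows that loop edges have length at most $\Lambda$. It also follows that triangles have inradius at most $\Lambda/2$, so frozen triangles in $Y$, like the live ones, have sides $O(\rho)$.

Every loop edge goes once around $Y$, so each vertex has at most one. The loops at interior vertices thus divide $Y$ into annular \emph{pieces}, and each tube in $Y$ is a piece by itself. A piece with $i\ge1$ interior vertices has at most $3i+4K$ edges. So one of these vertices has degree at most $6+8K$, and we erase it. Keeping a list of candidates, we repeat this at constant cost per step until every interior vertex of $Y$ has a loop. All edges then have length $O(2^{|Y|}\rho)$. The pieces that are tubes are consecutive, and we merge them using Observation~\ref{obs:tubeops}. At most two other pieces remain, each with $O(K)$ triangles.

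In such a piece, take an edge $e$ between the two boundary components. Cutting along $e$ gives a flat disk bounded by two copies $e^-,e^+$ of $e$ and two paths of length at most $\Lambda$. A segment in a flat disk is a shortest path, so no edge in it is longer than half the perimeter. If $|e|\le7\Lambda$, we therefore keep the triangles.

Otherwise let $p$ and $q$ be the points of $e$ at distance $3\Lambda$ from its two endpoints. By convexity, the shortest path in the disk between the copies $p^-$ and $p^+$ has length at most $\Lambda$. Both boundary paths are at distance at least $2\Lambda$ from $p^-$. So the shortest path meets no corner and is a segment. The same holds for $q$, and the two segments are disjoint. They bound a tube. We triangulate the two remaining disks, of perimeter at most $8\Lambda$, using only their corners.
\end{proof}

We apply the lemma to every $Y$. We label the resulting triangles bad and all ends of the resulting tubes open. Finally, we label bad every triangle that has an open end as a side.

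At most four patches or tubes per chain escape replacement. So there are now $O(n)$ live tubes, and $O(n)$ bad triangles besides those counted in Lemma~\ref{lem:patch}. Neither bound depends on $B$. The cells changed or relabeled so far meet the other cells only in vertices of old depth at most $8$. Hence the vertices of the surviving frozen triangles now have depth at least $12$.

\subparagraph{Step 3: treat long ends.}
Consider each tube with an open end longer than $3\rho$. If both its ends are open and its height is at most $H\rho$, untwist it and label the two triangles bad. Otherwise cut off a collar at each open end longer than $3\rho$. The first $12$ rows are good, the last row is frozen, and the new end is closed. On the other side of the old end lies another collar, which divides that end in the same way, or a bad triangle, which we split into bad triangles to match.

We check that Lemma~\ref{lem:collar} applies. A tube leaves Lemma~\ref{lem:annulus} with both ends open. Let $\rho_1$ be the scale at which it next loses a collar. At that moment its height exceeds $H\rho_1$ and its ends have length at most $6K\rho_1$, so $\sin(\theta/2)\le3K/H$. Unless it is replaced in Step~2, it loses at most two collars. Its height thus stays above $(H-30)\rho_1$, and its ends have length at most $7K\rho_1$. We choose $H$ so large that $\theta\le\theta_0$ and $H-30\ge30K/\sin\alpha$. Then the lemma applies, and moreover
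\begin{equation}\label{eq:long}
\text{each end of a frozen tube is shorter than $\sin\alpha$ times its height.}
\end{equation}
After this step, open ends have length at most $3\rho$ and border only tubes and bad triangles. Vertices of frozen triangles, including the new ones, have depth at least $12$. The step creates $O(n)$ cells, and its bad triangles have sides $O(\rho)$.

\subparagraph{Step 4: halve the scale.}
Recompute the depths. Split each good triangle with a vertex of depth at most $9$ into four similar good triangles. Divide every remaining side of a bad triangle into the fewest equal parts of length at most $3\rho$. This does not divide any open end. Triangulate each bad triangle separately, using the points on its sides, run $\Refine$ on it with parameter $\rho/2$, and label all pieces bad. Triangulate each remaining good triangle using the midpoints that appeared on its sides, if any, and freeze the pieces. Replace $\rho$ by $\rho/2$.

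\begin{lemma}
A round preserves the invariants.
\end{lemma}
\begin{proof}
Invariant (I1) follows from Lemma~\ref{lem:refine}, and (I2) from similarity. Divided edges have endpoints of depth at most $10$, so previously frozen cells are untouched. A triangle frozen in Step~4 has at least a quarter of the area of a regular triangle that contains it. So the sines of its angles are at least $1/32$.

Extend the depth before Step~4 linearly over the triangles. It is zero on bad triangles and open ends, and at least $10$ at every vertex of a triangle that is frozen after the step. Along a new edge with an endpoint of value below $10$, it changes by at most $1/2$. So these vertices have new depth at least $20$.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:rounds}
There are $O(\log(nr))$ rounds. In each round there are $O(n)$ live cells, and $O(n)$ cells are added to the decomposition.
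\end{lemma}
\begin{proof}
Every round starts with $O(n)$ open ends, independently of $B$. So Lemma~\ref{lem:partition} gives $S\le\eps C_1B+O(n)$. Step~4 turns each bad triangle counted in Lemma~\ref{lem:patch} into at most $C_3$ pieces, where $C_3$ is absolute because these triangles have sides at most $6\rho$. It turns each of the $O(n)$ other bad triangles into $O(1)$ pieces. The next value of $B$ is therefore
\[
B'\le C_1C_2C_3\,\eps B+O(n)=B/2+O(n).
\]
Thus $B=O(n)$ throughout. Step~4 keeps only good triangles of bounded depth, so the bounds on the numbers of cells follow.

Since $|Z|=O(n)$, all rounds after the first $O(\log(nr))$ are late. In a late round the dual graph of $Z$ is planar, there are no open ends, and Steps~2 and~3 do nothing. All the terms $O(n)$ above then vanish, and $B'\le B/2$. After $O(\log n)$ more rounds, $B=0$.
\end{proof}

After the last round all cells are frozen, and we untwist the remaining tubes.

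\begin{lemma}\label{lem:time}
The rounds and the final untwisting take $O(n\log(nr))$ time.
\end{lemma}
\begin{proof}
We keep the live cells in a list, and find the depths that we need by a breadth-first search among them. To recognize the gaps without visiting frozen cells, we keep a record for each connected component of the union of the frozen cells. It stores the Euler characteristic of the component and whether the component contains a cone point. Vertices and edges that the component shares with live cells point to the record. The curves of Step~2 avoid these components, and the Euler characteristic is additive. So a search through the live cells and the records finds the gaps in $O(n)$ time. The same kind of search updates the records and pointers when cells freeze.

The cost $O(|Y|)$ of Lemma~\ref{lem:annulus} is charged to the cells that it replaces. By Lemma~\ref{lem:rounds}, $\sum|Y|=O(n\log(nr))$. All other work, except for untwisting, takes $O(n)$ time per round.

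Call a tube created by Observation~\ref{obs:tubeops}(a) a \emph{constituent}. There are $O(\sum|Y|)$ of them. A tube that we untwist arose from some number $k$ of constituents by merging and cutting off collars, and different untwisted tubes have different constituents. Among these $k$, take one whose twist $\tau_0$ has the largest absolute value. Untwisting costs $O(k+\log|\tau_0|)$. Suppose that this constituent was created in $Y_0$, at scale $\rho_0$, with a longer end of length $w_0$. Then
\[
\log|\tau_0|=O\bigl(|Y_0|+\log(\rho_0/w_0)\bigr).
\]
The terms $k$ and $|Y_0|$ sum to $O(\sum|Y|)$, because each $Y_0$ yields at most three tubes.

It remains to pay for $\log(\rho_0/w_0)$. As long as $\rho\ge w_0$, the tube that contains our constituent has an open end of length at most $w_0$. Indeed, merging preserves this property, and Step~3 does not close such an end. Suppose first that the tube is untwisted during this period. Its ends then differ in length by more than $2\rho$, and its height is at most $H\rho$. Hence $\theta>2/H$, and $|\tau_0|\le\pi/\theta=O(1)$, so there is nothing to pay. Otherwise the tube is live in every round with $w_0\le\rho<\rho_0$, and we charge $O(1)$ to it in each of these rounds. Each pair of a round and a live tube is charged at most once, and there are $O(n\log(nr))$ such pairs.
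\end{proof}

The frozen triangles form a surface, possibly disconnected, that is bounded by the closed ends. We finish by flipping it to a Delaunay triangulation.

\begin{lemma}\label{lem:flips}
A triangulation with $N$ triangles and all angles at least $\alpha$ becomes Delaunay after $O(N)$ flips, where the constant depends only on $\alpha$.
\end{lemma}
\begin{proof}
By (D2), all angles remain at least $\alpha$, and it suffices to count the edges that ever appear. The angles at the vertices sum to $\pi N$. So it suffices to show that two such edges $ab$ and $ab'$ cannot leave a vertex $a$ at an angle $\psi>0$ that is very small in terms of $\alpha$.

Assume $|ab'|\le|ab|$. In a triangulation containing $ab$, let $abc$ be the triangle into which $ab'$ leaves $a$. Then $ab'$ crosses $bc$. In the unfolding, the rest of $ab'$ stays within distance $O(\psi)|ab|$ of $b$, in directions that make an angle of at most $\pi/2$ with $ba$. These directions are covered by $O(1)$ consecutive triangles at $b$, as far as they belong to the surface. Each of these triangles has altitudes $\Omega(|ab|)$. For small $\psi$, the segment $ab'$ therefore cannot reach a vertex.
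\end{proof}

With a list of the edges that are not Delaunay, each flip takes constant time. The edges inside the untwisted tubes are Delaunay by Lemma~\ref{lem:untwist}. At a closed end, the opposite angle in the tube is less than $\alpha$, by Lemma~\ref{lem:untwist} and~\eqref{eq:long}. The other opposite angle is at most $\pi-2\alpha$. So the closed ends are Delaunay too, and we have proved the following.

\begin{theorem}\label{thm:mesh}
Suppose that a closed surface is given by $n$ triangles with aspect ratio $r$, has a cone point, and has all its cone angles in $(2\pi,3\pi)$. In $O(n\log(nr))$ time we can compute a Delaunay triangulation of it with $O(n\log(nr))$ vertices.
\end{theorem}

\section{Removing the extra vertices}\label{sec:delete}

Let $T$ be a Delaunay triangulation, with at least two vertices, of a closed surface with arbitrary cone angles. We want to remove a flat vertex $p$ of degree $d$. We call the other vertices \emph{ordinary}.

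\subsection{Raising a vertex}

For a time $t\ge0$, each triangle has a unique \emph{dome} $Q(x)=R^2-|x-y|^2$ that equals $t$ at its corners at $p$ and $0$ at its ordinary corners. Together the domes define the function $G=g_T+t\beta$. Here $\beta$ is linear on each triangle, equals $1$ at $p$, and vanishes at ordinary vertices. The \emph{fold} of an edge is the increase of the normal derivative of $G(x)+|x|^2$ across it. It is an affine function of $t$. We call $T$ \emph{valid} at time $t$ if all folds are nonnegative, as they are at time $0$.

\begin{lemma}\label{lem:dome}
Let $T$ be valid. Place a triangle in the plane, and let $Q$ be its dome and $D$ the open disk on which $Q>0$.
\begin{itemize}
\item[(a)] The placement extends to a local isometry $f\colon D\to\Sigma$ with $G\circ f\ge Q$. In particular, $f(D)$ contains no ordinary vertex.
\item[(b)] Let $M\ne\mathrm{id}$ be an isometry of the plane with $f\circ M=f$ near some point of $D\cap M^{-1}D$. Then $M$ has no fixed point in $D$, and neither $M$ nor $M^{-1}$ maps an ordinary corner of the triangle into $D$.
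\item[(c)] If all edges with zero fold are removed, the faces are convex polygons.
\end{itemize}
\end{lemma}
\begin{proof}
Unfold along the rays from an interior point of the triangle. Along each ray, $G-Q$ is convex and initially zero, hence nonnegative. This includes rays through $p$, because $p$ is flat. So inside $D$ the rays meet no ordinary vertex, and they define $f$. This proves (a).

In (b), the two local isometries agree on the whole convex set $D\cap M^{-1}D$. A fixed point would contradict the local injectivity of $f$. If an ordinary corner $u$ had $Mu\in D$, then by continuity $f(Mu)$ would be an ordinary vertex. The same holds for $M^{-1}$.

For (c), the face containing the triangle unfolds to the closure of the zero set of the nonnegative convex function $G\circ f-Q$. This set is a convex polygon. Suppose that two of its interior points have the same image. Then an isometry $M$ as in (b) takes one to the other and satisfies $Q\circ M=Q$. So $M$ fixes the center of $D$, a contradiction.
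\end{proof}

An edge is \emph{critical} if its fold is zero and decreasing in $t$. The latter means that $\beta$ is strictly concave across the edge. Some edge has a decreasing fold: otherwise $\beta$ would be convex near its maximum $p$, hence constant there, and $p$ would have no ordinary neighbor. Only edges at $p$ can have a decreasing fold.

A critical edge borders two different triangles. To see this, consider a triangle with two sides glued together. Either all its corners are the same vertex, and $\beta$ is constant on it, or it is isosceles with a cone point as its apex, and $\beta$ is convex across the glued legs.

We increase $t$ until some edge is critical. If its quadrilateral is strictly convex, we flip it and continue. The flip does not change $G$, so the triangulation remains valid. Simultaneous events are handled in any order. If the quadrilateral is not strictly convex, we stop.

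\begin{lemma}\label{lem:stop}
When we stop, a Delaunay triangulation without $p$ can be computed in time proportional to the current degree of $p$.
\end{lemma}
\begin{proof}
The two triangles at the critical edge share their dome, and cover an angle of at least $\pi$ at one of its endpoints. At an ordinary vertex, $G\ge g_T$ has a positive derivative in every direction. One dome cannot have this property in two opposite directions, so the endpoint is $p$. Near $p$, the convex piecewise linear function $G(x)+|x|^2$ is thus affine on a half-plane. Hence it is affine near $p$, or it has a single straight crease through $p$.

Remove the edges at $p$ with zero fold. By Lemma~\ref{lem:dome}(c), the triangles at $p$ merge into convex polygons, since the zero-fold edges that remain are chords between ordinary corners. The point $p$ is not a corner of any of these polygons. We discard it and triangulate them. The new triangulation $T'$ has $g_{T'}=G$, so it is Delaunay.
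\end{proof}

\subsection{Counting the flips}

A flip strictly lowers $\beta$ inside its quadrilateral. So the new diagonal has no more endpoints at $p$ than the old one, and if the numbers are equal, both are $1$. Thus the degree of $p$ never grows, and at most $d$ flips decrease it. We call the other flips \emph{shifts}.

In a shift, one side $uv$ of the quadrilateral has two ordinary endpoints. The apex of the triangle on that side of $uv$ moves from one copy of $p$ to another. Because $\beta$ decreases, the new apex is strictly farther from the line through $uv$. We charge the shift to this side of the edge $uv$. Such edges are never flipped, and a triangle with three ordinary corners never changes. Only the flips that decrease the degree create new such edges. So $O(d)$ sides are charged.

\begin{lemma}\label{lem:shifts}
Each side of an edge is charged $O(1)$ times.
\end{lemma}
\begin{proof}
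Place $uv$ horizontally in the plane, with the triangle above it. Let $p_1,\dots,p_J$ be the successive apexes, which are distinct. Those that occur at time $0$ are corners of one convex face from Lemma~\ref{lem:dome}(c). Any $k$ angles of a convex polygon sum to at least $(k-2)\pi$, and the total angle at $p$ is $2\pi$. So there are at most four of them, and we disregard them.

The center of the dome lies on the bisector of $uv$. It moves upward continuously as $t$ grows, and a flip does not move it. Let $y_i$ be its position when $p_i$ appears, and let $D(y)$ be the open disk with center $y$ whose boundary passes through $u$ and $v$. Then $p_i\in D(y)$ for all $y$ between $y_i$ and $y_J$. Lemma~\ref{lem:dome} applies to each of these disks. Their maps agree near the midpoint of $uv$, and hence on all overlaps, so we denote them all by $f$. Since $p$ is flat, for any $j,k$ there is an isometry $M_{jk}$ of the plane with $M_{jk}p_j=p_k$ and $f\circ M_{jk}=f$ near $p_j$.

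Fix a small constant $\eta>0$, and suppose that $J$ is large. Apply the pigeonhole principle to the differentials of $f$ at the apexes, and then Ramsey's theorem to the directions between apexes. We find four apexes with two properties: all $M_{jk}$ among them are translations or rotations by at most $\eta$, and the lines through pairs of them make angles of at most $\eta$ with each other. Let $p_j,p_k$ be the closest two of the four, at distance $\delta$, and let $\Delta$ be the largest distance among the four. Then
\begin{equation}\label{eq:spread}
\Delta\ge3\delta\cos\eta .
\end{equation}
Put $M=M_{jk}$. It fixes at most one point, so we may assume that $Mu\ne u$.

Suppose that $M$ is a rotation by an angle $\theta\le\eta$ about a point $o$. We claim that the polar angle about $o$ of each apex $p_i$ differs from that of $u$ by at most $\theta$. It suffices to find a center $y$ such that Lemma~\ref{lem:dome}(b) applies to $D(y)$ and $M$, and the polar angles of $y$ and $p_i$ differ by at most $\theta/2$. For then neither $Mu$ nor $M^{-1}u$ is closer to $y$ than $u$ is, so the polar angles of $y$ and $u$ also differ by at most $\theta/2$.

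Lemma~\ref{lem:dome}(b) applies to $D(y_J)$, which contains $p_j$ and $p_k$. If neither $Mp_i$ nor $M^{-1}p_i$ is closer to $y_J$ than $p_i$ is, we take $y=y_J$. Otherwise, by symmetry, suppose that $Mp_i$ is closer. Then $Mp_i\in D(y_J)$, so $f\circ M=f$ near $p_i$, and $f(Mp_i)=p$. By Lemma~\ref{lem:dome}(a), $Mp_i$ is not closer to $y_i$ than $p_i$ is, since the dome would otherwise exceed $t$ at $Mp_i$. So some $y$ between $y_i$ and $y_J$ is equidistant from $p_i$ and $Mp_i$. Both points lie in $D(y)$, so Lemma~\ref{lem:dome}(b) applies, and $o\notin D(y)$. Hence $y$ lies on the ray from $o$ that bisects the angle between $p_i$ and $Mp_i$, and not on the opposite ray. This proves the claim.

The four apexes thus lie in a wedge of angle $2\theta$ at $o$. The points $p_j$ and $p_k$ are equidistant from $o$ and subtend the angle $\theta$. So the wedge cuts an interval of length at most $(2+O(\eta))\delta$ from the line through them, and its sides are within $O(\eta)$ of being perpendicular to this line. Projecting the four apexes onto the line gives
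\[
\Delta\cos\eta\le(2+O(\eta))\,\delta+O(\eta)\,\Delta ,
\]
which contradicts~\eqref{eq:spread} for small $\eta$. If $M$ is a translation, we use the coordinate in its direction in place of the polar angle. The same argument then places the apexes in a strip of width $2\delta$, and gives the same contradiction.
\end{proof}

Thus we stop after $O(d)$ flips. Each flip changes $O(1)$ folds. With a priority queue for the times at which the folds of the edges at $p$ vanish, removing $p$ takes $O(d\log d)$ time.

\begin{theorem}\label{thm:delete}
Let $T$ be a Delaunay triangulation with $N$ vertices of a closed surface of Euler genus $O(n)$. Let $V$ be a nonempty set of $O(n)$ vertices that includes all cone points. A Delaunay triangulation with vertex set $V$ can be computed in $O(N+n\log^2n)$ time.
\end{theorem}
\begin{proof}
Repeatedly remove a vertex outside $V$ of smallest degree, keeping these vertices in buckets by degree. When $k$ of them remain there are $O(n+k)$ edges, so this degree is $O(1+n/k)$. The total time is $O\bigl(\sum_{k=1}^N(1+n/k)\log(n/k)\bigr)=O(N+n\log^2n)$.
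\end{proof}

\section{Generalization to arbitrary portalgons}\label{sec:general}

We now remove the assumptions of Section~\ref{sec:mesh}. As in~\cite{dubois}, we cut out small neighborhoods of the vertices. We then double what remains.

\begin{lemma}\label{lem:closed}
For a closed surface given by $n$ triangles with aspect ratio $r$, a Delaunay triangulation with the same vertices can be computed in $O(n\log r+n\log^2n)$ time.
\end{lemma}
\begin{proof}
Split each triangle into three at its incenter, so that all angles at original vertices are acute. Let $\delta=\mu/100$. On each edge leaving an original vertex $v$, mark the point at distance $\delta$ from $v$, and join consecutive marks around $v$. They bound a convex polygon made of isosceles triangles with acute apex angles. It lies in the ball of radius $\mu/2$ about $v$, which is an embedded cone.

Remove the interiors of these polygons, and glue two copies of the rest along their boundaries. Call the glued edges \emph{mirror edges}. The cone points of the resulting closed surface $\Sigma'$ are the marks. The angle at a mark is $2\pi$ plus two acute apex angles, so it lies in $(2\pi,3\pi)$. Each third of an original triangle has become a pentagon, which we triangulate from the incenter. Inradii are at least $\mu/3$, and the sines of the half-angles are at least $1/(3r)$. So all new triangles have area $\Omega(\mu^2/r)$, and the aspect ratio is $O(r^3)$. By Theorems~\ref{thm:mesh} and~\ref{thm:delete}, we obtain a Delaunay triangulation of $\Sigma'$ on the marks within the stated time.

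The outer half-disk with a mirror edge as its diameter lies in the cone about $v$, and meets the polygon only in that edge. Its two copies form an immersed disk as in (D4). So all mirror edges belong to the triangulation, and the angles opposite to them are acute. By convexity of the polygons, every other edge leaves the ball of radius $\mu/2$ in which it starts. We can therefore recognize the mirror edges as the edges shorter than $2\delta$.

Cut along them, keep one half, and glue the isosceles triangles back. Their bases and legs have only acute opposite angles. So we have a Delaunay triangulation of $\Sigma$ on the original vertices and the marks. The marks are flat in $\Sigma$, and we remove them by Theorem~\ref{thm:delete}.
\end{proof}

For surfaces with boundary we use the caps of Bobenko and Springborn~\cite{bs}, with a bound on their size.

\begin{theorem}\label{thm:main}
Given any portalgon of $n$ triangles with aspect ratio $r$, we can compute an intrinsic Delaunay triangulation with the same vertices in $O(n\log r+n\log^2n)$ time. It is an equivalent $O(1)$-happy portalgon of $n$ triangles.
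\end{theorem}
\begin{proof}
Attach to each boundary edge an isosceles triangle with legs of length $4rL$, and glue consecutive legs. This closes each boundary component by a cap with one new vertex. The aspect ratio becomes $O(r^2)$, and the apex angles are less than $1/r$.

By (D1), $\Sigma$ has a Delaunay triangulation on its vertices. Let $abc$ be its triangle on a boundary edge $ab$. If the angle at $c$ is obtuse, then the altitude from $c$ is a segment from an input vertex to the interior of an input edge. So it has length at least $\mu$, and the angle at $a$ is at least $1/r$. In every case the angle at $c$ is at most $\pi-1/r$. Adding the caps therefore gives a Delaunay triangulation in which all bases and legs of the caps are strictly Delaunay. By (D4), the triangulation computed by Lemma~\ref{lem:closed} also contains the caps. We delete the triangles at the new vertices. The number of triangles follows from Euler's formula, and the happiness from Theorem~\ref{thm:loss}.
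\end{proof}

On a closed surface, Theorem~\ref{thm:delete} can also remove the flat input vertices, keeping one if there is no cone point. Deleting the edges that are not strictly Delaunay then gives the tessellation computed in~\cite{dubois}, within the same time bound. Combining Theorems~\ref{thm:loss} and~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:spm}
Given a portalgon of $n$ triangles with aspect ratio $r$ and a vertex $s$, we can compute an equivalent portalgon, and on it the shortest path map of $s$, in $O(n\log r+\lambda_4(n^2)\log^2n)$ time. The map has complexity $O(n^2)$.
\end{corollary}

\section{A lower bound}\label{sec:lower}

Ben-Or~\cite{benor} proved that an algebraic computation tree, with arithmetic, square roots, and comparisons, needs depth $\Omega(\log C)-O(k)$ to decide membership in a subset of $\mathbb R^k$ with $C$ connected components. We apply this to a surface with many independent twists.

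\begin{theorem}\label{thm:lower}
Let $n\ge8$, and let $r$ exceed a sufficiently large absolute constant. Every algebraic computation tree that computes an intrinsic Delaunay triangulation, with its edge lengths, for all portalgons with at most $n$ triangles and aspect ratio at most $r$ has depth $\Omega(n\log r)$. This holds even for closed orientable surfaces on which every vertex is a cone point.
\end{theorem}
\begin{proof}
Let $k=\lfloor n/4\rfloor$ and $m=\lfloor\sqrt r\rfloor-1$, and let $x\in[0,m]^k$. Glue $k$ unit squares side by side into a cylinder. For each $i$, take the parallelogram with corners $(0,0)$, $(1,0)$, $(1+x_i,1)$, $(x_i,1)$, and glue its two non-horizontal sides together. Glue its bottom to the top of the $i$-th square, and its top to the bottom of that square. All gluings are translations. The surface is closed and orientable, and has two vertices, each of angle $2\pi k$. Cutting along shorter diagonals gives $4k$ triangles of area $1/2$ with sides at most $m+1$. So the aspect ratio is at most $(m+1)^2\le r$.

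Replacing each $x_i$ by its fractional part gives an equivalent portalgon without obtuse angles, which is therefore Delaunay. All its edges are strictly Delaunay, except for diagonals of unit squares. By (D4), every Delaunay triangulation has the same edges of length $1$. These are the $3k$ sides of the original squares, and one more edge for each integer $x_i$. So $O(k)$ further steps decide whether $x\in\{0,\dots,m\}^k$. This set has $(m+1)^k$ components, and Ben-Or's theorem gives the bound.
\end{proof}

In particular, the running time in Theorem~\ref{thm:main} is optimal whenever $\log r=\Omega(\log^2n)$.

\end{document}
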